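\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand\CC{\mathbb{C}}
\newcommand\uHom{\underline{\Hom}}

\title{Finiteness of non-constant maps by evaluation at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Javanpeykar's finiteness theorem for non-constant maps to a pseudo-bounded surface over a finitely generated field. We show that the values of these maps at the generic point lie on finitely many curves in the surface, and we apply Faltings's theorem to those curves.
\end{abstract}

\maketitle

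\section{Introduction}

Guided by Lang's conjectures, Javanpeykar \cite{Jav} proved that certain surfaces receive only finitely many non-constant maps from a given variety over a finitely generated field. This note gives a simpler proof. The idea is to apply Faltings's theorem to curves in the target surface, which makes it unnecessary to know the dimension, the genus or the field of definition of any moduli space of maps.

As in \cite{Jav}, varieties are quasi-projective and geometrically integral; curves and surfaces are varieties of dimension one and two. The genus of a curve is its geometric genus. A projective variety is of general type if a desingularization of it has big canonical bundle. For a rational map $f\colon V\dashrightarrow X$, we write $f(V)$ for the image of its domain of definition.

We begin with the concrete results of \cite{Jav}. A complex variety is \emph{Brody hyperbolic} if it receives no non-constant holomorphic map from $\CC$.

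\begin{theorem}[{\cite[Theorems~1.1 and 1.2]{Jav}}]\label{thm:brody}
Let $K\subset L$ be finitely generated fields of characteristic zero, let $X$ be a projective surface over $K$, and let $V$ be a variety over $L$. Suppose that $X_\CC$ is Brody hyperbolic for some embedding $K\to\CC$, or that $X$ is smooth with ample cotangent bundle. Then there are only finitely many non-constant rational maps $V\dashrightarrow X_L$ over $L$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Jav}}]\label{thm:bogomolov}
Let $K$ be a finitely generated field of characteristic zero. Every smooth projective surface $X$ of general type over $K$ with $c_1^2>c_2$ has a closed subset $Z\subsetneq X$ with the following property. If $V$ is a variety over a finitely generated extension $L$ of $K$, then all but finitely many non-constant rational maps $V\dashrightarrow X_L$ over $L$ have image in $Z_L$.
\end{theorem}

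Both are special cases of one theorem, which is phrased in terms of Hom-schemes. Let $X$ be a projective variety over an algebraically closed field, and let $C$ be a smooth projective curve. The morphisms $C\to X$ are parametrized by a scheme $\uHom(C,X)$, in which those of a given degree (with respect to a fixed ample line bundle) form an open and closed subscheme of finite type; see \cite{Nitsure}. We write $\uHom^{nc}(C,X)$ for the open subscheme of non-constant morphisms, and $\ev_c$ for the morphism $f\mapsto f(c)$ given by a closed point $c$ of $C$. Following \cite{JBook}, we call $X$ \emph{$1$-bounded modulo} a closed subset $Z$ if $\uHom(C,X)\setminus\uHom(C,Z)$ is of finite type for every smooth projective curve $C$.

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.5]{Jav}}]\label{thm:main}
Let $K$ be a finitely generated field of characteristic zero, let $X$ be a projective surface over $K$, and let $Z\subsetneq X$ be closed. Suppose that $X_\CC$ is $1$-bounded modulo $Z_\CC$ for some embedding $K\to\CC$. If $V$ is a variety over a finitely generated extension $L$ of $K$, then there are only finitely many non-constant rational maps $f\colon V\dashrightarrow X_L$ over $L$ with $f(V)\not\subset Z_L$.
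\end{theorem}

In \cite{Jav} it is deduced from a structure theorem for Hom-schemes.

\begin{theorem}[{\cite[Theorem~1.4]{Jav}}]\label{thm:structure}
Let $k$ be an algebraically closed field of characteristic zero, let $X$ be a projective surface over $k$, and let $Z\subsetneq X$ be closed. Suppose that, whenever $C$ is a smooth projective curve, $c\in C(k)$ and $x\in X(k)\setminus Z$, only finitely many morphisms $C\to X$ send $c$ to $x$. Then, for each such $C$, the positive-dimensional reduced irreducible components of $\uHom^{nc}(C,X)\setminus\uHom(C,Z)$ are curves of genus at least two.
\end{theorem}

The original proof of Theorem \ref{thm:main} runs as follows. Boundedness is transferred to all algebraically closed extensions of $K$ by specialization \cite{vBJK}, and is converted into finiteness of pointed maps by Mori's bend-and-break. Theorem \ref{thm:structure}, proved with the classification of surfaces and the finiteness theorem of Kobayashi--Ochiai \cite{KO}, then allows one to apply Faltings's theorem to the Hom-scheme. This settles the case $\dim V=1$. The general case is an induction on $\dim V$, which uses the classification and Kobayashi--Ochiai a second time, along with an extension theorem for rational maps. The later orbifold version by Bartsch, Javanpeykar and Rousseau \cite{BJR} has the same plan: cut down to curves, bound the dimension of the Hom-scheme by a Kobayashi--Ochiai theorem, and apply Faltings's theorem to it.

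Our proof uses neither bend-and-break, nor the Kobayashi--Ochiai theorem, nor the specialization and extension results, and it involves no induction. Embed the function field $M=L(V)$ into $\CC$, so that rational maps $V\dashrightarrow X_L$ become points of $X(M)\subset X(\CC)$. The points coming from non-constant maps are all values, at a single point $c$, of non-constant morphisms from a single complex curve $C$. If $X_\CC$ is of general type and $1$-bounded modulo $Z_\CC$, such values are not Zariski dense, essentially because regular functions on $C$ are constant. On a surface they therefore lie on finitely many curves, and Faltings's theorem over $M$ finishes the proof.

We keep two inputs of \cite{Jav}. One is Faltings's theorem, which is itself a special case of Theorem \ref{thm:main} (Remark \ref{rem:inputs}). The other is the classification of surfaces, which we use once, to see that $X$ is of general type. We do not need Theorem \ref{thm:structure}, but we recover it in a few lines.

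The individual techniques are known. Lemma \ref{lem:ev} is a form of the classical rigidity of dominant maps to varieties of general type, and the use of pluricanonical forms for this purpose goes back to \cite{KO}. Its proof copies the standard argument that uniruled varieties have no pluricanonical forms \cite[Chapter~4]{Debarre}. Lemma \ref{lem:gt} is known from the work of Javanpeykar and Xie \cite{JXie}; we include a proof, which uses multiplication by $n$ as in \cite[Lemma~2.2]{Jav}. Evaluation maps also serve to compare maps from curves with integral points in \cite{JL}. Our contribution is the shorter route through Proposition \ref{prop:nondense}.

That proposition holds in every dimension, so the remaining theorem of \cite{Jav} follows from it as well.

\begin{theorem}[{\cite[Theorem~1.6]{Jav}}]\label{thm:ram}
Let $K\subset L$ be finitely generated fields of characteristic zero. Let $\pi\colon X\to A$ be a finite surjective morphism over $K$ from a normal variety to a geometrically simple abelian variety, and suppose that $\pi$ is not \'etale. Then each variety $V$ over $L$ admits only finitely many non-constant rational maps to $X_L$ over $L$.
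\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}

We first state the two results on which the proof relies.

\begin{theorem}[Faltings \cite{FaltingsComplements}]\label{thm:faltings}
A curve of genus at least two over a finitely generated field $M$ of characteristic zero has only finitely many $M$-points.
\end{theorem}

\begin{theorem}[Enriques, Bogomolov--Mumford]\label{thm:class}
Let $X$ be a projective surface over an algebraically closed field of characteristic zero. If $X$ is not of general type, then $X$ is birational to an abelian surface or is dominated by a family of curves of genus at most one.
\end{theorem}

Indeed, such a surface is birational to a ruled, elliptic, abelian or K3 surface \cite{BHPV}, and projective K3 surfaces are dominated by families of curves of genus one; see \cite[Appendix]{MM} and \cite[Chapter~13]{Huybrechts}. These references treat complex surfaces, which is all that Theorem \ref{thm:main} requires. The general case follows by the Lefschetz principle.

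\begin{lemma}\label{lem:ev}
Let $X$ be a projective variety of general type over an algebraically closed field $k$ of characteristic zero. Let $C$ be a smooth projective curve, let $c\in C(k)$, and let $H$ be an integral locally closed subscheme of $\uHom^{nc}(C,X)$. Then $\ev_c\colon H\to X$ is not dominant.
\end{lemma}

\begin{proof}
Let $X'\to X$ be a desingularization and let $n=\dim X$. Choose $m\geq1$ and sections $\sigma_0,\dots,\sigma_N$ of $\omega_{X'}^{\otimes m}$ such that $\varphi=(\sigma_0:\dots:\sigma_N)$ is defined and injective on a dense open $U\subset X'$ on which the $\sigma_j$ have no common zero.

Suppose that $\ev_c$ is dominant. Then the universal morphism $C\times H\to X$ lifts to a rational map $F\colon C\times H\dashrightarrow X'$. Shrink $H$ so that it is smooth. The indeterminacy locus of $F$ then has codimension at least two, so it does not dominate $H$. After shrinking $H$ again, $F$ is a morphism. Since $F(c,\cdot)\colon H\to X'$ lifts $\ev_c$, it is dominant. By generic smoothness, there is a point $h\in H(k)$ at which its differential is surjective and for which $F(c,h)\in U$. Put $f=F(\cdot,h)\colon C\to X'$.

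Each $v\in T_hH$ defines a global section $s_v\colon x\mapsto dF_{(x,h)}(0,v)$ of $f^*T_{X'}$. Choose $v_1,\dots,v_n$ such that the $s_{v_i}(c)$ form a basis of $T_{f(c)}X'$. Then
\[
s=s_{v_1}\wedge\dots\wedge s_{v_n}\in \mathrm{H}^0(C,f^*\omega_{X'}^{-1})
\]
does not vanish at $c$. The products $\lambda_j=s^m\cdot f^*\sigma_j$ are regular functions on the projective curve $C$, hence are constants. Near $c$ we have $\varphi\circ f=(\lambda_0:\dots:\lambda_N)$. As $\varphi$ is injective on $U$, the morphism $f$ is constant. But $f$ lifts the non-constant morphism $h\colon C\to X$, a contradiction.
\end{proof}

If $X$ and $V$ are varieties over a field $L$ and $M=L(V)$, then restriction to the generic point is a bijection from the set of rational maps $V\dashrightarrow X$ over $L$ to $X(M)$. Let $X(M)^{nc}$ be the subset corresponding to the non-constant maps.

\begin{proposition}\label{prop:nondense}
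Let $L$ be a finitely generated field of characteristic zero, let $V$ be a variety over $L$, and fix an embedding of $M=L(V)$ into $\CC$. Let $X$ be a projective variety over $L$ such that $X_\CC$ is of general type and $1$-bounded modulo a closed subset $Z\subsetneq X_\CC$. Then $X(M)^{nc}$ is not Zariski dense in $X_\CC$.
\end{proposition}

\begin{proof}
We may assume that $X(M)^{nc}$ is non-empty. The embedding $M\subset\CC$ defines a point $p\in V(\CC)$ lying over the generic point of $V$. Every rational map $f\colon V\dashrightarrow X$ over $L$ is defined at $p$, and $f(p)$ is the corresponding point of $X(M)\subset X(\CC)$.

If $f$ is non-constant, the points $q\in V(\CC)$ at which $f$ is defined and $f(q)\neq f(p)$ form a non-empty Zariski open subset. Since $X(M)$ is countable and $\CC$ is not, one point $q$ works for all non-constant $f$. Any two points of a complex variety lie on an irreducible curve \cite[\S6, Lemma]{Mumford}. Let $C$ be the smooth projective model of a curve in $V_\CC$ through $p$ and $q$, and let $c,c'\in C$ lie over $p,q$. Each non-constant $f$ induces a morphism $f_C\colon C\to X_\CC$, and
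\[
f_C(c)=f(p)\neq f(q)=f_C(c').
\]
Thus either $f(p)\in Z$, or $f_C$ is a point of $\uHom^{nc}(C,X_\CC)\setminus\uHom(C,Z)$. This scheme is of finite type, so it has finitely many irreducible components $H_1,\dots,H_r$. We obtain
\[
X(M)^{nc}\subset Z\cup \ev_c(H_1)\cup\dots\cup\ev_c(H_r),
\]
and the right-hand side is not dense by Lemma \ref{lem:ev}.
\end{proof}

For surfaces, the general type hypothesis is automatic.

\begin{lemma}\label{lem:gt}
Let $X$ be a complex projective surface which is $1$-bounded modulo a closed subset $Z\subsetneq X$. Then every curve of genus at most one in $X$ lies in $Z$, and $X$ is of general type.
\end{lemma}

\begin{proof}
Fix a projective embedding of $X$. For each smooth projective curve $C$, the morphisms $C\to X$ with image not in $Z$ have bounded degree. A smooth projective curve of genus at most one has endomorphisms of arbitrarily large degree, so the first assertion follows.

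By Theorem \ref{thm:class}, it remains to exclude a birational map $\psi\colon A\dashrightarrow X$ from an abelian surface. Such a map is defined outside a finite set $S$, and it pulls back a general hyperplane section to a non-zero effective divisor $D$ on $A$. Let $C\subset A$ be a smooth ample curve, so that $D\cdot C>0$. For each $n\geq1$, a general translate $[n](C)+a_n$ misses $S$ and meets $\psi^{-1}(X\setminus Z)$. The morphism $C\to X$ given by $x\mapsto\psi(nx+a_n)$ then has image not in $Z$. Its degree is $n^2(D\cdot C)$, since translations preserve numerical classes and $[n]^*D\equiv n^2D$. These degrees are unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M=L(V)$ is finitely generated, the given embedding $K\to\CC$ extends to $M$. The maps in question correspond bijectively to the points of $\Sigma=X_L(M)^{nc}\setminus Z_\CC$. By Lemma \ref{lem:gt} and Proposition \ref{prop:nondense}, the set $\Sigma$ is not dense in the surface $X_\CC$. If $\Sigma$ is infinite, some closed curve $Y\subset X_\CC$ therefore contains infinitely many points of $\Sigma$. Being the closure of a set of $M$-points, $Y$ is defined over $M$. It does not lie in $Z_\CC$, so it has genus at least two by Lemma \ref{lem:gt}. This contradicts Theorem \ref{thm:faltings}.
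\end{proof}

The main theorem is now proved. We turn to the other statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We first check that both conclusions of Lemma \ref{lem:gt} hold under the present hypothesis. A smooth projective curve of genus at most one has endomorphisms of arbitrarily large degree fixing any given point. Hence every curve of genus at most one in $X$ lies in $Z$. Suppose that $\psi\colon A\dashrightarrow X$ is birational, with $A$ an abelian surface. After a translation, $\psi$ is a local isomorphism at $0$ and $\psi(0)\notin Z$. On a smooth projective curve in $A$ through $0$, the rational maps $x\mapsto\psi(nx)$ extend to morphisms sending $0$ to $\psi(0)$. Their derivatives at $0$ are pairwise distinct, contrary to the hypothesis. So $X$ is of general type by Theorem \ref{thm:class}.

Now let $H$ be a component as in the statement. Choose $c\in C(k)$ such that the closure $Y$ of $\ev_c(H)$ does not lie in $Z$. The fibres of $\ev_c$ over $X\setminus Z$ are finite, so $\dim Y=\dim H>0$. By Lemma \ref{lem:ev}, we have $Y\neq X$. Thus $H\to Y$ is a dominant morphism of curves. As $Y$ has genus at least two, so does $H$.
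\end{proof}

Theorems \ref{thm:brody} and \ref{thm:bogomolov} follow from the same boundedness theorems as in \cite{Jav}.

\begin{proof}[Proof of Theorem \ref{thm:brody}]
A smooth complex projective variety with ample cotangent bundle is Brody hyperbolic \cite[Theorem~3.6.21]{Kobayashi}. A Brody hyperbolic projective variety is $1$-bounded modulo the empty set, by Brody's theorem and \cite[Theorem~5.3.9]{Kobayashi}. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bogomolov}]
Embed $K$ into $\CC$. Bogomolov \cite{Bogomolov} proved that the curves of any given genus on $X_\CC$ have bounded degree, and that only finitely many have genus at most one. The union of the latter is stable under $\mathrm{Aut}(\CC/K)$, so it equals $Z_\CC$ for a closed subset $Z\subsetneq X$. Let $C$ be a smooth projective curve of genus $g$, and let $f\colon C\to X_\CC$ be non-constant with $f(C)\not\subset Z_\CC$. Then $f(C)$ has genus between $2$ and $g$, and $C\to f(C)$ has degree at most $g-1$ by Riemann--Hurwitz. So the degree of $f$ is bounded, and Theorem \ref{thm:main} applies.
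\end{proof}

\begin{remark}\label{rem:inputs}
Theorem \ref{thm:main} contains Theorem \ref{thm:faltings}. Indeed, if $B$ is a smooth projective curve of genus at least two over $K$, then $(B\times B)_\CC$ is Brody hyperbolic, and distinct points $b\in B(K)$ give distinct non-constant maps $x\mapsto(x,b)$ from $B$ to $B\times B$. By contrast, Theorem \ref{thm:class} drops out of our argument whenever $X$ is known to be of general type. This is the case in Theorem \ref{thm:bogomolov}, and for surfaces with ample cotangent bundle.
\end{remark}

\section{Ramified covers}

Here Proposition \ref{prop:nondense} is combined with the Mordell--Lang theorem in place of Theorem \ref{thm:faltings}. Let $A$ be a simple complex abelian variety, and let $X\to A$ be a finite surjective morphism with $X$ a normal variety. We use three known results.
\begin{enumerate}
\item If $X\to A$ is not \'etale, then $X$ is of general type (Kawamata \cite[Theorem~13]{Kawamata}).
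\item If $X$ is of general type, then it is $1$-bounded modulo a proper closed subset (Yamanoi \cite{Yamanoi}; see also \cite[Theorem~3.9]{JR}).
\item A proper closed subset of $A$ meets each finitely generated subgroup of $A(\CC)$ in a finite set (Faltings \cite{FaltingsLang1, FaltingsLang2}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
Embed $M=L(V)$ into $\CC$. By (1), (2) and Proposition \ref{prop:nondense}, the set $X_L(M)^{nc}$ lies in a closed subset $Y\subsetneq X_\CC$. Since $\pi$ is finite, $\pi(Y)$ is a proper closed subset of $A_\CC$. The group $A(M)$ is finitely generated \cite{LangNeron}, so $\pi(Y)\cap A(M)$ is finite by (3). The preimage of this set under $\pi$ is finite and contains $X_L(M)^{nc}$.
\end{proof}

\end{document}
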